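\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ol}{\overline}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of QUE for Eisenstein series]{A Short Proof of Quantum Unique Ergodicity for Eisenstein Series in the Level Aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pan and Young on the mass of Eisenstein series of large level $N$, tested against functions of any level $M\mid N$. The argument needs no classification of cusps, no theory of regularized integrals, and no explicit orthonormal basis of oldforms. It gives the same power saving, with slightly sharper bounds for the lower order terms.
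\end{abstract}
\maketitle

\section{Introduction}

\subsection{Foreword}
According to the quantum unique ergodicity (QUE) conjecture of Rudnick and Sarnak \cite{RS}, the mass of a Laplace eigenfunction on a hyperbolic surface equidistributes as the eigenvalue grows. Luo and Sarnak \cite{LS} proved the analogous statement for the Eisenstein series of $SL_2(\mathbb Z)$.

Kowalski, Michel and VanderKam \cite{KMV} proposed a variant in which the level $N$ grows and the mass is pushed forward from $Y_0(N)=\Gamma_0(N)\backslash\mathbb H$ to $Y_0(1)$. For holomorphic newforms it was settled by Nelson \cite{N} and by Nelson, Pitale and Saha \cite{NPS}; see \cite{Hu,GP} for refinements. Koyama \cite{K} studied Eisenstein series of prime level and trivial character (see also the correction \cite{KK}). Pan and Young \cite{PY} treated all levels and all central characters, and allowed the level of the test function to grow with $N$. Theirs is the only proof of this result that we know of, and our purpose is to give a simpler one.

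\subsection{First results}

\begin{convention}\label{conv}
The following notation is fixed.
\begin{itemize}
\item $T\neq0$ is real and $s_0=\frac12+iT$. The character $\chi\pmod N$ is even and is induced by the primitive character $\psi\pmod q$. The integer $M$ divides $N$.
\item We put $E=E_\infty(\cdot,s_0,\chi)$, where $E_\infty$ is the meromorphic continuation of
\[
E_\infty(z,s,\chi)=\frac12\sum_{\substack{(c,d)=1\\ N\mid c}}\frac{\ol\chi(d)\,y^s}{|cz+d|^{2s}}.
\]
The series of level one is $E_1(z,s)=\frac{3/\pi}{s-1}+G(z)+O(|s-1|)$.
\item $\langle F_1,F_2\rangle_N=\int_{Y_0(N)}F_1\ol{F_2}\,y^{-2}dx\,dy$. Thus $\langle1,1\rangle_N=\frac\pi3\nu(N)$, where $\nu(N)=N\prod_{p\mid N}(1+p^{-1})$. The trace $\Tr^N_MF(z)=\sum_{\gamma\in\Gamma_0(N)\backslash\Gamma_0(M)}F(\gamma z)$ satisfies $\langle F,\phi\rangle_N=\langle\Tr^N_MF,\phi\rangle_M$ for $\phi$ of level $M$.
\item The height of $z$ is $\hgt(z)=\max_{\gamma\in SL_2(\mathbb Z)}\Im\gamma z$. Euler's function is $\varphi$, and the divisor function is $\tau$.
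\item $\theta\in[0,\frac7{64}]$ is such that $|\lambda(p)|\le p^\theta+p^{-\theta}$ for the Hecke eigenvalues of all Maass newforms. By \cite{KS} one may take $\theta=\frac7{64}$.
\item Implied constants depend only on $T$, $\varepsilon$ and any displayed subscripts, except in qualitative statements about the limits $y\to0$, $y\to\infty$ and $\beta\to0$.
\end{itemize}
\end{convention}

\begin{theorem}\label{levelone}
For smooth compactly supported $\phi_0$ on $Y_0(1)$, we have
\begin{multline*}
\langle|E|^2,\phi_0\rangle_N=\frac{\langle1,\phi_0\rangle_1}{\langle1,1\rangle_1}\Big(2\log N+4\Re\frac{L'}{L}(1+2iT,\ol\psi)\Big)\\
+O_{\phi_0}(\log\log100N)+O\big(N^{-\frac18+\varepsilon}(\tfrac Nq)^{-\frac38+\theta}\|\phi_0\|_2\big).
\end{multline*}
\end{theorem}

This implies \cite[Theorem 1.2]{PY}. It is the case $M=1$ of the main theorem.

\subsection{Test functions of growing level}

\begin{theorem}\label{main}
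There is a smooth function $\cE$ on $Y_0(N)$, with $|E|^2-\cE\in L^2(Y_0(N))$, such that the following holds for every $M\mid N$ and every compactly supported $\phi\in L^2(Y_0(M))$. First,
\begin{equation}\label{error}
\langle|E|^2-\cE,\phi\rangle_N\ll N^{-\frac12+\varepsilon}(\tfrac Nq)^\theta\,Q(M,q)\,\langle\phi,\phi\rangle_M^{1/2},
\end{equation}
where
\[
Q(M,q)=M^{\frac14}q^{\frac38}+M^{\frac12}(M,q)^{\frac14}q^{\frac14}.
\]
On the generalized Lindel\"of hypothesis, $Q(M,q)$ may be replaced by $1$. Second,
\begin{equation}\label{mainterm}
\langle\cE,\phi\rangle_N=\frac{\langle1,\phi\rangle_M}{\langle1,1\rangle_M}\Big(\log\frac{N^2}{M(M,N/q)}+4\Re\frac{L'}{L}(1+2iT,\ol\psi)+O(\log\log100N)\Big)+\alpha_\phi,
\end{equation}
where $\alpha_\phi$ is given by \eqref{alpha} and satisfies
\begin{equation}\label{alphabound}
\alpha_\phi\ll\langle\hgt,|\phi|\rangle_M.
\end{equation}
\end{theorem}

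\begin{remark}
The main theorem of Pan and Young \cite[Theorem 1.9]{PY} concerns the following test functions. Tile $Y_0(M)$ by $\nu(M)$ translates of the standard fundamental domain, and let $\phi$ equal a fixed $\phi_0$ on one tile and vanish on the others. Then
\[
\langle\phi,\phi\rangle_M=\|\phi_0\|_2^2,\qquad\langle1,\phi\rangle_M=\langle1,\phi_0\rangle_1,\qquad\alpha_\phi\ll_{\phi_0}1,
\]
so Theorem \ref{main} contains their statement. They have $(\log\log N)^5$ in \eqref{mainterm}, the bound $(\log\log100M)^3$ for $\alpha_\phi$, and $\sqrt M$ in place of $1$ on the Lindel\"of hypothesis. Their example in \cite[Section 1.4]{PY} shows that $\alpha_\phi\ll_{\phi_0}1$ cannot be improved. We do not revisit their supplementary results, such as the variant for other cusps.
\end{remark}

\begin{remark}
A zero-free half-plane for Dirichlet $L$-functions, as announced in \cite{O}, would allow the term $L'/L$ to be absorbed into the error. We make no use of this.
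\end{remark}

\subsection{Strategy of the proof}
The outline is that of \cite{PY}, which draws on \cite{LS,Za,MV1}. One subtracts from $|E|^2$ a limit $\cE$ of combinations of Eisenstein series, bounds the difference by spectral theory and subconvexity, and computes the trace of $\cE$. Our $\cE$ is the same as theirs, and so is the use of the subconvexity bound of Blomer and Harcos. An input of that kind is unavoidable, because for $M=1$ and $q=N$ the estimate \eqref{error} is itself a subconvexity bound, by \eqref{I} and \eqref{D} below. The rest of the argument is simplified in three ways.

\emph{Divisors replace cusps.} In \cite[Sections 2--3]{PY} the growth of $E$ and the trace of $\cE$ are found from relative widths, the change-of-basis formula of \cite{Y}, the full scattering matrix, and a separate study of non-singular cusps. We apply Poisson summation once. It shows that the growth of $|E(\gamma z)|^2$ depends only on $f=(c,N)$, where $c$ is the lower left entry of $\gamma$. Hence $\cE$ is built from one series for each $f\mid N$, and the trace simply sends $f$ to $(f,M)$. The coefficients are multiplicative, so the main term is the logarithmic derivative of a product.

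\emph{A differential operator replaces regularized integrals.} A polynomial in the Laplacian annihilates all the growing terms, after which ordinary unfolding applies. This takes the place of \cite[Section 4]{PY}. Applied to the constant function, it also takes the place of the unitarity of the scattering matrix.

\emph{Oldforms are never orthogonalized explicitly.} Pan and Young use the explicit bases of \cite{BM} and \cite{Y}, together with estimates for the norms of newforms. We observe that a form coming from level $M^*$ is controlled by its Fourier coefficients at the divisors of $M/M^*$, while its central value is a sum of length $M^*$. The product is a sum of Fourier coefficients of length at most $M$, which is just what the large sieve of level $M$ handles without loss. No norm is computed, and the discrete and continuous spectra are treated together.

The individual tools are old. The Poisson summation is classical (compare \cite{Hux,Y}), and \eqref{levelonesum} is the simplest component of Young's change-of-basis formula. Removing growth by invariant differential operators is an idea of Maass; see \cite{BC} for its use in the Rankin--Selberg method, and \cite{KR} for a related device. The concentration of the weights near $f=N/q$ in Lemma \ref{averages} was observed in \cite{PY}, with a weaker error term. No result of \cite{PY} is used in our proof.

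\subsection{Structure of the paper}
Section \ref{sec:eis} contains three elementary lemmas on Eisenstein series, and Section \ref{sec:reg} constructs $\cE$. Section \ref{sec:spec} states the spectral results that we quote. We prove \eqref{error} in Section \ref{sec:error}, and \eqref{mainterm} and \eqref{alphabound} in Section \ref{sec:main}. We freely use the elementary bounds
\[
\sum_{p\mid N}\frac{\log p}{p}\ll\log\log100N,\qquad\sum_{k\mid N^\infty}k^{-\varepsilon}\ll N^\varepsilon.
\]

\section{Eisenstein series}\label{sec:eis}
Throughout this section, $\gamma\in SL_2(\mathbb Z)$ has lower row $(c,d)$. We write $F_1\approx F_2$ if $F_1-F_2$ and all its derivatives in $x$ and $y$ decay exponentially as $y\to\infty$, locally uniformly in any complex parameter away from the poles.

\subsection{Fourier expansions}
For $N=fk$, put
\begin{gather}
B(s,\chi)=\sqrt\pi\,\frac{\Gamma(s-\frac12)L(2s-1,\ol\psi)}{\Gamma(s)L(2s,\ol\chi)},\notag\\
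\Phi_f(s,\chi)=\delta_{q\mid k}\,B(s,\chi)\frac{\varphi(N)f^{1-2s}}{N\varphi(k)}\prod_{p\mid k}\big(1-\ol\psi(p)p^{1-2s}\big).\label{Phi}
\end{gather}

\begin{lemma}\label{fourier}
With $f=(c,N)$, we have
\begin{equation}\label{constantterm}
E_\infty(\gamma z,s,\chi)\approx\delta_{f=N}\,\chi(d)y^s+\psi(c/f)\Phi_f(s,\chi)y^{1-s}.
\end{equation}
Moreover $E=y^{s_0}+\Phi_N(s_0,\chi)y^{1-s_0}+E^\sharp$, where
\begin{equation}\label{sharp}
E^\sharp(z)=\frac{2\pi^{s_0}N^{-2s_0}}{\Gamma(s_0)L(2s_0,\ol\chi)}\sqrt y\sum_{n\ne0}A(|n|)K_{iT}(2\pi|n|y)e(nx),
\end{equation}
and for $k\mid N^\infty$ and $(n,N)=1$,
\begin{equation}\label{A}
A(kn)=A(k)\sum_{jm=n}\chi(j)(j/m)^{iT},\qquad|A(k)|\le\sqrt q\,(k,N/q)\,\tau(k)^2.
\end{equation}
\end{lemma}

\begin{proof}
For $\Re s>1$, removing the coprimality condition gives
\[
2L(2s,\ol\chi)E_\infty(\gamma z,s,\chi)=\sum_{a\bmod N}\ol\chi(a)\sum_{\substack{(m,n)\ne(0,0)\\(m,n)\equiv(ac,ad)\bmod N}}\frac{y^s}{|mz+n|^{2s}}.
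\]
Terms with $m=0$ occur only if $N\mid c$, and they give the first term of \eqref{constantterm}. For fixed $a$ and $m\ne0$, Poisson summation turns the sum over $n$ into
\[
\frac{\sqrt\pi\,\Gamma(s-\frac12)}{N\Gamma(s)}\frac{y^{1-s}}{|m|^{2s-1}}+\frac{2\pi^s\sqrt y}{N\Gamma(s)}\sum_{j\ne0}\Big|\frac j{mN}\Big|^{s-\frac12}K_{s-\frac12}\Big(\frac{2\pi|jm|y}N\Big)e\Big(\frac{j(mx+ad)}N\Big).
\]
Let $k=N/f$. A unit $a$ with $ac\equiv m\pmod N$ exists exactly when $m=fm'$ with $(m',k)=1$, and these units form a coset of the kernel of $(\mathbb Z/N)^\times\to(\mathbb Z/k)^\times$. The sum of $\ol\chi$ over this coset is $\delta_{q\mid k}\,\psi(c/f)\ol\psi(m')\varphi(N)/\varphi(k)$. Summing over $m'$ gives the second term of \eqref{constantterm}.

The sum of the Bessel terms is entire in $s$ and is $\approx0$. For $\gamma=1$ it gives \eqref{sharp} with
\[
A(n)=\sum_{jm=n}g(j)(j/m)^{iT},\qquad g(j)=\sum_{a\bmod N}\ol\chi(a)e(aj/N).
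\]
We have $g(jj')=g(j)\chi(j')$ for $(j',N)=1$. M\"obius inversion of the condition $(a,N)=1$ gives the familiar formula \cite[Lemma 3.1.3]{Mi}
\[
g(j)=g_0\sum_{\ell\mid(j,N/q)}\ell\,\mu\Big(\frac N{q\ell}\Big)\ol\psi\Big(\frac N{q\ell}\Big)\psi\Big(\frac j\ell\Big),
\]
where $g_0$ is the Gauss sum of $\ol\psi$, so that $|g_0|=\sqrt q$. These two facts imply \eqref{A}.
\end{proof}

\subsection{Eisenstein series attached to divisors}
For $f\mid N$, define the $\Gamma_0(N)$-invariant function
\begin{equation}\label{S}
S^{(N)}_f(z,w)=\frac1{2\kappa_N(f)}\sum_{\substack{(m,n)=1\\(m,N)=f}}\frac{y^w}{|mz+n|^{2w}},\qquad\kappa_N(f)=\frac{N\varphi(f)\varphi(N/f)}{f\varphi(N)}.
\end{equation}
Note that $\kappa_N(N)=1$. Insert $\delta_{(m,N)=f}=\sum_{b\mid N/f}\mu(b)\delta_{bf\mid m}$, and apply Lemma \ref{fourier} to the trivial characters modulo $bf$. This gives the meromorphic continuation, and
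\begin{equation}\label{Sgrowth}
\kappa_N(f)S^{(N)}_f(\gamma z,w)\approx\delta_{(c,N)=f}\,y^w+C_{f,\gamma}(w)y^{1-w}
\end{equation}
for some meromorphic $C_{f,\gamma}$.

\begin{lemma}\label{laurent}
The only pole of $S_f^{(N)}(z,w)$ in $\Re w>\frac12$ is at $w=1$, and as $\beta\to0$,
\[
S^{(N)}_f(z,1+\beta)=\frac{\beta^{-1}-\Lambda^{(N)}_f}{\langle1,1\rangle_N}+G^{(N)}_f(z)+O(|\beta|).
\]
Here $\Lambda_f^{(N)}=\log f+O(\log\log100N)$ is independent of $z$, and
\begin{equation}\label{Gf}
G^{(N)}_f(z)=\frac N{\nu(N)\varphi(f)\varphi(N/f)}\sum_{a\mid f}\sum_{b\mid N/f}\frac{\mu(a)\mu(b)}{ab}G\Big(\frac{bf}az\Big).
\end{equation}
Both $G_f^{(N)}(z)$ and $S_N^{(N)}(z,1\pm2iT)$ are $O(\hgt(z))$, uniformly in $N$ and $f$.
\end{lemma}

\begin{proof}
Multiplying \eqref{S} by $\prod_{p\nmid N}(1-p^{-2w})^{-1}$ relaxes the condition $(m,n)=1$ to $(n,f)=1$, the zero vector being omitted. Detecting the conditions on $n$ and $m$ by M\"obius inversion, we find
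\begin{equation}\label{levelonesum}
S_f^{(N)}(z,w)=\frac{f^{-w}}{\kappa_N(f)}\prod_{p\mid N}(1-p^{-2w})^{-1}\sum_{a\mid f}\sum_{b\mid N/f}\frac{\mu(a)\mu(b)}{(ab)^w}E_1\Big(\frac{bf}az,w\Big).
\end{equation}
The coefficients of the series $E_1$ add up to
\[
\frac{f^{-w}}{\kappa_N(f)}\prod_{p\mid N}(1-p^{-2w})^{-1}\prod_{p\mid f}(1-p^{-w})\prod_{p\mid N/f}(1-p^{-w}).
\]
At $w=1$ this has value $1/\nu(N)$ and logarithmic derivative $-\log f+O(\log\log100N)$. The Laurent expansion follows.

Since $\hgt(z)=\max_{(m,n)\ne(0,0)}y|mz+n|^{-2}$, we have $\hgt(\ell z)\le\ell\hgt(z)$ for integers $\ell\ge1$. The Fourier expansion of $E_1$ shows that $G(z)$ and $E_1(z,1\pm2iT)$ are $O(\hgt(z))$. Hence \eqref{levelonesum} gives $S_N^{(N)}(z,1\pm2iT)\ll\sum_aa^{-2}\hgt(z)$, and \eqref{Gf} gives
\[
G_f^{(N)}(z)\ll\frac{Nf}{\nu(N)\varphi(f)}\cdot\frac{\tau(N/f)}{\varphi(N/f)}\hgt(z)\ll\frac{N^2}{\nu(N)\varphi(N)}\hgt(z)\ll\hgt(z).\qedhere
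\]
\end{proof}

\subsection{Traces}

\begin{lemma}\label{trace}
We have $\Tr^N_MS^{(N)}_f=S^{(M)}_{(f,M)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{laurent}, both sides have residue $1/\langle1,1\rangle_M$ at $w=1$. It is therefore enough to prove, for $\Re w>1$, that they agree up to a factor independent of $z$ and $w$.

Up to such a factor, the trace is the sum of $S_f^{(N)}(\sigma^{-1}z,w)$ over $\sigma\in\Gamma_0(M)/\Gamma(N)$. The first column of $\sigma$ runs equally often through all pairs $a,b\pmod N$ with $(a,b,N)=1$ and $M\mid b$. So the trace is proportional to $\sum_{(m,n)=1}t(m,n)y^w|mz+n|^{-2w}$, where $t(m,n)$ counts the pairs for which $(am+bn,N)=f$. Since $(a,M)=1$, this count vanishes unless $(m,M)=(f,M)$.

It remains to see that $t(m,n)$ depends only on $(m,M)$. By the Chinese remainder theorem we may assume that $N$ is a power of a prime $p$. If $M=1$, then $t$ is constant, because $SL_2(\mathbb Z)$ is transitive on primitive vectors. If $p\mid M$, then $a$ runs over the units and $b$ independently over the multiples of $M$. When $p\nmid m$, every $am+bn$ is a unit. When $p\mid m$, we absorb the unit $n$ into $b$, so that $am+bn$ is equidistributed among the residues $x\pmod N$ with $(x,M)=(m,M)$.
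\end{proof}

\section{Regularization}\label{sec:reg}
As in \cite{PY}, we deform $|E|^2=F_0$ into
\[
F_\beta(z)=E(z)E_\infty(z,\ol{s_0}+\beta,\ol\chi).
\]
This is $\Gamma_0(N)$-invariant, meromorphic in $\beta\in\mathbb C$, and holomorphic at $\beta=0$. Put
\begin{equation}\label{omega}
\omega_\beta(f)=\kappa_N(f)\Phi_f(s_0,\chi)\Phi_f(\ol{s_0}+\beta,\ol\chi),
\end{equation}
so that $\omega_0(f)=\kappa_N(f)|\Phi_f(s_0,\chi)|^2\ge0$, and define
\begin{multline}\label{Ebeta}
\cE_\beta(z)=S_N^{(N)}(z,1+\beta)+\sum_{f\mid N}\omega_\beta(f)S_f^{(N)}(z,1-\beta)\\
+\Phi_N(s_0,\chi)S_N^{(N)}(z,1+\beta-2iT)+\Phi_N(\ol{s_0}+\beta,\ol\chi)S_N^{(N)}(z,1-\beta+2iT).
\end{multline}
Let $W$ be the list of the four exponents $1\pm\beta$ and $1\pm(\beta-2iT)$. By \eqref{constantterm}, $F_\beta(\gamma z)$ is $\approx$ a combination of the powers $y^w$ with $w\in W$. By \eqref{Sgrowth}, $\cE_\beta(\gamma z)$ contains the same combination. (For the last two terms, note that $\Phi_N=0$ unless $\chi$ is trivial.) Thus, for every $\gamma\in SL_2(\mathbb Z)$, the difference $H_\beta=F_\beta-\cE_\beta$ satisfies
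\begin{equation}\label{Hgrowth}
H_\beta(\gamma z)\approx\sum_{w\in W}c_{\gamma,w}(\beta)\,y^{1-w}
\end{equation}
with meromorphic coefficients, and $|1-w|\geq|\Re(1-w)|=|\Re\beta|$.

\begin{proposition}\label{unfold}
The function $\cE_\beta$ is holomorphic at $\beta=0$. Put $\cE=\cE_0$ and $H=|E|^2-\cE$. Then $H\ll_N\hgt^{1/4}$, so that $H\in L^2(Y_0(N))$, and
\begin{equation}\label{mass}
\langle H,1\rangle_N=0,\qquad\sum_{f\mid N}\omega_0(f)=1.
\end{equation}
Let $u$ be a Maass cusp form on $Y_0(N)$, or an Eisenstein series on $Y_0(N)$ with parameter on the critical line. Then the integral
\[
I(\beta,u)=\int_0^\infty\!\!\int_0^1y^{\ol{s_0}+\beta}E^\sharp(z)\ol{u(z)}\,\frac{dx\,dy}{y^2},
\]
which converges for large $\Re\beta$, continues meromorphically to $\mathbb C$, and $\langle H,u\rangle_N=I(0,u)$.
\end{proposition}

\begin{proof}
We allow also $u=1$, for which $I(\beta,1)=0$. Let $\Delta=-y^2(\partial_x^2+\partial_y^2)$, write $\Delta u=\lambda_uu$, and put
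\[
P_\beta(X)=\prod_{w\in W}\big(X-w(1-w)\big).
\]
The operator $P_\beta(\Delta)$ annihilates $\cE_\beta$ and each $y^w$ with $w\in W$. Hence $P_\beta(\Delta)F_\beta$ decays exponentially at every cusp, and $J(\beta)=\langle P_\beta(\Delta)F_\beta,u\rangle_N$ is meromorphic on $\mathbb C$. We compute it in two ways.

For large $\Re\beta$, the function $F_\beta$ is the sum of the translates of $y^{\ol{s_0}+\beta}E$ over $\Gamma_\infty\backslash\Gamma_0(N)$, where $\Gamma_\infty$ is the stabilizer of $\infty$. Apply $P_\beta(\Delta)$ term by term. It annihilates $y^{\ol{s_0}+\beta}(E-E^\sharp)$, so unfolding and integration by parts give
\[
J(\beta)=\int_0^\infty\!\!\int_0^1P_\beta(\Delta)\big(y^{\ol{s_0}+\beta}E^\sharp\big)\,\ol u\,\frac{dx\,dy}{y^2}=P_\beta(\lambda_u)I(\beta,u).
\]
Both steps are justified because $E^\sharp\approx0$, while $E^\sharp$, $u$ and their derivatives grow at most polynomially in $1/y$ as $y\to0$. Since $P_\beta(\lambda_u)$ is a nonzero polynomial in $\beta$, this continues $I(\beta,u)$ to $\mathbb C$.

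Next choose $0<\delta\le\frac14$ so small that none of the meromorphic functions above has a pole in $0<|\beta|\le\delta$. For these $\beta$, Green's formula gives
\[
J(\beta)=\langle P_\beta(\Delta)H_\beta,u\rangle_N=P_\beta(\lambda_u)\langle H_\beta,u\rangle_N,
\]
since by \eqref{Hgrowth} the boundary terms at height $y$ are $O(y^{\frac14+\frac12-1+\varepsilon})$. Therefore
\begin{equation}\label{HI}
\langle H_\beta,u\rangle_N=I(\beta,u)\qquad(0<|\beta|\le\delta).
\end{equation}

By \eqref{Hgrowth}, $H_\beta\ll_N\hgt^{1/4}$ uniformly on the circle $|\beta|=\delta$. By Lemma \ref{laurent}, $H_\beta$ has at most a simple pole at $\beta=0$, with the constant residue $(\sum_f\omega_0(f)-1)/\langle1,1\rangle_N$. Integrating $\langle H_\beta,1\rangle_N=0$ around the circle shows that this residue vanishes. So $H_\beta$ is holomorphic in the disc, and the bound $H_\beta\ll_N\hgt^{1/4}$ holds there by the maximum principle. Now let $\beta\to0$ in \eqref{HI}.
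\end{proof}

\section{Spectral decomposition}\label{sec:spec}
This section only collects known results.

\subsection{Newforms}
By a \emph{newform} $u^*$ of level $M^*$ and spectral parameter $t$ we mean one of the following:
\begin{itemize}
\item a Hecke--Maass cuspidal newform of level $M^*$ and trivial central character, in which case $t$ is real or $it\in[-\frac14,\frac14]$;
\item the Eisenstein series $E_{\eta,\eta}(z,\frac12+it)$ of \cite{Y}, where $t\ne0$ is real, $\eta$ is primitive modulo $r$, and $M^*=r^2$. Its $L$-function is $L(s+it,\eta)L(s-it,\ol\eta)$.
\end{itemize}
In both cases $u^*$ is even or odd, and its Fourier coefficients at $n\ge1$ are proportional to real numbers $\lambda(n)$ with $|\lambda(n)|\le\tau(n)n^\theta$. The function
\begin{equation}\label{euler}
L(s,u^*)=\sum_{n\ge1}\frac{\lambda(n)}{n^s}=\prod_p\big(1-\lambda(p)p^{-s}+\delta_{p\nmid M^*}\,p^{-2s}\big)^{-1}
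\end{equation}
satisfies a functional equation of conductor $M^*$. It is entire unless $u^*$ is the Eisenstein series of level one.

The cuspidal and continuous spectra of $Y_0(M)$ are orthogonal sums of the spaces
\[
\operatorname{span}\{u^*(dz):d\mid M/M^*\},\qquad M^*\mid M;
\]
see \cite{AL}, \cite[Section 8.5]{I} and \cite[Section 8]{Y}. Choose \emph{any} orthonormal basis of each space, measurably in $t$. For Eisenstein series, the inner product is the one in which the series attached to the cusps are orthonormal. We write $\int du$ for the sum over the cuspidal basis elements plus $\frac1{4\pi}\int_{\mathbb R}dt$ of the sum over the Eisenstein ones. The symbols $u^*$, $M^*$, $t$ and $\lambda$ always refer to the newform underlying $u$.

If $F=O(\hgt^{1/4})$ and $\langle F,1\rangle_M=0$, then the integrals $\langle F,u\rangle_M$ converge absolutely, and Parseval's formula \cite[Chapter 7]{I} reads
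\begin{equation}\label{parseval}
\langle F,F\rangle_M=\int|\langle F,u\rangle_M|^2\,du.
\end{equation}
We normalize the Fourier coefficients by
\[
u(z)=u_0(y)+\sqrt{y\cosh\pi t}\,\sum_{n\ne0}\rho_u(n)K_{it}(2\pi|n|y)e(nx).
\]

\subsection{The large sieve and subconvexity}

\begin{theorem}[Deshouillers, Iwaniec {\cite[Theorem 2]{DI}}]\label{sieve}
For $X\ge1$ and complex numbers $x_n$,
\[
\int_{|t|\le X}\Big|\sum_{1\le n\le M}x_n\rho_u(n)\Big|^2du\ll M^\varepsilon X^2\sum_{1\le n\le M}|x_n|^2.
\]
\end{theorem}

The left side does not depend on the choice of orthonormal bases.

\begin{theorem}[Blomer, Harcos {\cite[Theorem 2]{BH}}]\label{BH}
There is an absolute constant $C$ such that, for a cuspidal newform $u^*$, a primitive character $\psi\pmod q$ and $\Re s=\frac12$,
\[
L(s,u^*\otimes\psi)\ll(1+|s|+|t|)^C(M^*q)^\varepsilon Q(M^*,q).
\]
\end{theorem}

Put $L_\chi(s,u^*)=\sum_{n\geq1}\chi(n)\lambda(n)n^{-s}$. Omitting the Euler factors at $p\mid N$ costs $O(N^\varepsilon)$ on the critical line. Taking $C\geq2$, we get
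\begin{equation}\label{subconvex}
L_\chi(\tfrac12-2iT,u^*)\ll N^\varepsilon(1+|t|)^CQ(M,q).
\end{equation}
This holds for Eisenstein newforms too. Indeed, Burgess's bound $L(s,\xi)\ll|s|m^{3/16+\varepsilon}$, for $\xi$ primitive modulo $m$ and $\Re s=\frac12$ \cite[Theorem 12.9]{IK}, gives \eqref{subconvex} with $(rq)^{3/8}\le M^{1/4}q^{3/8}$ in place of $Q(M,q)$. On the generalized Lindel\"of hypothesis, \eqref{subconvex} holds with $1$ in place of $Q(M,q)$.

\section{Error term estimation}\label{sec:error}

\subsection{Fourier coefficients of oldforms}
We measure the size of a basis element $u$ by
\[
\varrho(u)=\sum_{\ell\mid M/M^*}|\rho_u(\ell)|.
\]

\begin{lemma}\label{old}
For $k,n\ge1$ with $(n,kM)=1$, we have
\[
\rho_u(kn)=\rho_u(k)\lambda(n),\qquad|\rho_u(k)|\le\tau(k)^3k^\theta\varrho(u).
\]
\end{lemma}

\begin{proof}
On the positive integers, $\rho_u$ is a Dirichlet convolution $c*\lambda$, with $c$ supported on the divisors of $M/M^*$. This gives the first claim. By \eqref{euler}, the convolution inverse $\lambda^{-1}$ also satisfies $|\lambda^{-1}(n)|\le\tau(n)n^\theta$. Hence $c=\rho_u*\lambda^{-1}$ satisfies $|c(d)|\le\tau(d)d^\theta\varrho(u)$ for $d\mid M/M^*$, and the second claim follows.
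\end{proof}

\begin{lemma}\label{moment}
For $X\ge1$, we have
\[
\int_{|t|\le X}\varrho(u)^2\,|L(\tfrac12,u^*)|^2\,du\ll M^\varepsilon X^8.
\]
\end{lemma}

\begin{proof}
At the cost of a factor $M^\varepsilon$, we may fix $M^*$ and replace $\varrho(u)$ by $|\rho_u(\ell)|$ for a fixed $\ell\mid M/M^*$. Fix a smooth function $V$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Then
\[
L(\tfrac12,u^*)=\sum_{n\ge1}\frac{\lambda(n)}{\sqrt n}V\Big(\frac n{M^*}\Big)+O(X^3).
\]
For the Eisenstein series of level one this is the trivial bound for $|\zeta(\frac12+it)|^2$. In all other cases it follows by Mellin inversion, on moving the contour to the line where the functional equation gives $L(-1+iv,u^*)\ll(M^*)^{3/2}(X+|v|)^3$.

Write $n=km$ with $k\mid M^\infty$ and $(m,M)=1$. By Lemma \ref{old} and the bound $\lambda(k)\ll k^{1/4}$,
\[
\rho_u(\ell)L(\tfrac12,u^*)\ll\sum_{k\mid M^\infty}k^{-\frac14}\Big|\sum_{(m,M)=1}\frac{\rho_u(\ell m)}{\sqrt m}V\Big(\frac{km}{M^*}\Big)\Big|+X^3|\rho_u(\ell)|.
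\]
Every index here satisfies $\ell m\le\ell M^*\le M$. By Theorem \ref{sieve} and Minkowski's inequality, the right side has norm $O(M^\varepsilon X^4)$ in $L^2(\{|t|\le X\},du)$.
\end{proof}

\subsection{The spectral coefficients}

\begin{proposition}\label{period}
For every basis element $u$, cuspidal or Eisenstein, we have
\[
\langle H,u\rangle_N\ll N^{-\frac12+\varepsilon}(\tfrac Nq)^\theta e^{-|t|}\varrho(u)\,\big|L(\tfrac12,u^*)L_\chi(\tfrac12-2iT,u^*)\big|.
\]
\end{proposition}

\begin{proof}
We apply Proposition \ref{unfold} and write $s=\ol{s_0}+\beta$. If $u$ is odd, then $I(\beta,u)=0$. If $u$ is even, then \eqref{sharp} and \cite[6.576.4]{GR} give
\begin{equation}\label{I}
I(\beta,u)=\frac{\pi^{s_0-s}N^{-2s_0}\sqrt{\cosh\pi t}}{2\Gamma(s_0)\Gamma(s)L(2s_0,\ol\chi)}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm iT\pm it}2\Big)\sum_{n\ge1}\frac{A(n)\ol{\rho_u(n)}}{n^s}.
\end{equation}
By \eqref{A}, Lemma \ref{old}, and the Rankin--Selberg Euler product at the primes $p\nmid N$,
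\begin{equation}\label{D}
\sum_{n\ge1}\frac{A(n)\ol{\rho_u(n)}}{n^s}=\frac{L^{(N)}(s+iT,u^*)L_\chi(s-iT,u^*)}{L(2s,\chi)}\sum_{k\mid N^\infty}\frac{A(k)\ol{\rho_u(k)}}{k^s},
\end{equation}
where $L^{(N)}$ omits the Euler factors at $p\mid N$. The sum over $k$ converges absolutely for $\Re s>\theta$, so we may continue to $s=\ol{s_0}$. There it is
\[
\ll\sqrt q\,\varrho(u)\sum_{k\mid N^\infty}(k,\tfrac Nq)\,k^{\theta-\frac12+\varepsilon}\ll N^{\frac12+3\varepsilon}(\tfrac Nq)^\theta\varrho(u),
\]
because $(k,N/q)\le(N/q)^{\frac12+\theta+2\varepsilon}k^{\frac12-\theta-2\varepsilon}$. By Stirling's formula, the gamma factors and $\sqrt{\cosh\pi t}$ together contribute $O(e^{-|t|})$. Finally, $L^{(N)}(\frac12,u^*)\ll N^\varepsilon|L(\frac12,u^*)|$, and $|L(1+2iT,\ol\chi)|=|L(1-2iT,\chi)|\gg N^{-\varepsilon}$ by \cite[Theorems 6.7 and 11.4]{MV2}.
\end{proof}

\subsection{Proof of \eqref{error}}
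By Proposition \ref{unfold}, we may apply \eqref{parseval} to $F=\Tr^N_MH$. Proposition \ref{period} and \eqref{subconvex} give
\[
\langle F,F\rangle_M\ll N^{-1+\varepsilon}(\tfrac Nq)^{2\theta}Q(M,q)^2\int e^{-|t|}\varrho(u)^2|L(\tfrac12,u^*)|^2\,du.
\]
The integral is $O(M^\varepsilon)$ by Lemma \ref{moment}. Since $\langle H,\phi\rangle_N=\langle F,\phi\rangle_M$, the Cauchy--Schwarz inequality proves \eqref{error}. The factor $Q(M,q)$ entered only through \eqref{subconvex}, so the conditional statement follows as well.\qed

\section{Main term estimation}\label{sec:main}

\subsection{Two averages}
Put $Z(\beta)=\sum_{f\mid N}\omega_\beta(f)$. Recall that $\omega_0(f)\ge0$, and that $Z(0)=1$ by \eqref{mass}.

\begin{lemma}\label{averages}
We have
\begin{align}
-Z'(0)&=2\log N+4\Re\frac{L'}{L}(1+2iT,\ol\psi)+O(\log\log100N),\label{av1}\\
\sum_{f\mid N}\omega_0(f)\log(f,M)&=\log(M,N/q)+O(\log\log100N).\label{av2}
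\end{align}
\end{lemma}

\begin{proof}
Let $R=N/q$. By \eqref{Phi}, \eqref{S} and \eqref{omega}, the function $\omega_\beta$ is supported on the divisors of $R$, and $\omega_\beta(R/\ell)=\omega_\beta(R)v_\beta(\ell)$, where
\[
v_\beta(\ell)=\frac{\ell\varphi(R/\ell)}{\varphi(R)}\cdot\frac{\varphi(q)}{\varphi(q\ell)}\cdot\ell^{2\beta}\prod_{p\mid\ell}\big(1-\ol\psi(p)p^{-2iT}\big)\big(1-\psi(p)p^{2iT-2\beta}\big).
\]
This is multiplicative on the divisors $\ell$ of $R$. At $\ell=p^j$, the two fractions are at most $2$ and $2p^{-j}$ respectively. Hence
\[
0\le v_0(p^j)\le16p^{-j},\qquad\partial_\beta v_\beta(p^j)\big|_{\beta=0}\ll jp^{-j}\log p.
\]
Thus $Z(\beta)=\omega_\beta(R)\prod_{p\mid R}Z_p(\beta)$, where $Z_p(\beta)=\sum_{j\geq0,\ p^j\mid R}v_\beta(p^j)$ satisfies $Z_p(0)\ge1$ and $Z_p'(0)\ll p^{-1}\log p$. These local factors contribute $O(\log\log100N)$ to $Z'(0)=Z'(0)/Z(0)$.

Next, $\omega_\beta(R)$ is a constant multiple of $R^{-2s}B(s,\ol\chi)$, where $s=\ol{s_0}+\beta$. By the functional equation for the even primitive character $\psi$, it is therefore a constant multiple of
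\[
\Big(\frac N\pi\Big)^{-2s}\frac{\Gamma(1-s)L(2-2s,\ol\psi)}{\Gamma(s)L(2s,\psi)}\prod_{p\mid N}\big(1-\psi(p)p^{-2s}\big)^{-1}.
\]
Taking the logarithmic derivative at $s=\frac12-iT$ proves \eqref{av1}.

For \eqref{av2}, note that $0\le\log(M,R)-\log(M,R/\ell)\le\log\ell$. By multiplicativity and $Z(0)=1$,
\[
\sum_{\ell\mid R}\omega_0(R/\ell)\log\ell=\sum_{p\mid R}\frac1{Z_p(0)}\sum_{p^j\mid R}v_0(p^j)\log p^j\ll\sum_{p\mid R}\frac{\log p}p\ll\log\log100N.\qedhere
\]
\end{proof}

\subsection{Proof of \eqref{mainterm} and \eqref{alphabound}}
Apply Lemma \ref{trace} to \eqref{Ebeta}, insert the Laurent expansions of Lemma \ref{laurent} on level $M$, and let $\beta\to0$. Since $(1-Z(\beta))/\beta\to-Z'(0)$, we obtain
\[
\Tr^N_M\cE=\frac1{\langle1,1\rangle_M}\Big(-Z'(0)-\Lambda_M^{(M)}-\sum_{f\mid N}\omega_0(f)\Lambda^{(M)}_{(f,M)}\Big)+\mathcal G,
\]
where
\[
\mathcal G=G_M^{(M)}+\sum_{f\mid N}\omega_0(f)G^{(M)}_{(f,M)}+2\Re\Big(\Phi_N(s_0,\chi)S_M^{(M)}(\cdot,1-2iT)\Big).
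\]
By Lemmas \ref{laurent} and \ref{averages}, the coefficient of $1/\langle1,1\rangle_M$ equals
\[
2\log N+4\Re\frac{L'}{L}(1+2iT,\ol\psi)-\log M-\log(M,N/q)+O(\log\log100N).
\]
Pairing with $\phi$ gives \eqref{mainterm} with
\begin{equation}\label{alpha}
\alpha_\phi=\langle\mathcal G,\phi\rangle_M.
\end{equation}
By \eqref{Gf} and \eqref{levelonesum}, this is the contribution of the functions $G(dz)$ and $E_1(dz,1\pm2iT)$ with $d\mid M$, just as in \cite{PY}. Finally, the weights $\omega_0(f)$ are nonnegative and sum to $1$; in particular $|\Phi_N(s_0,\chi)|^2=\omega_0(N)\le1$. So Lemma \ref{laurent} gives $\mathcal G\ll\hgt$, which implies \eqref{alphabound}. This completes the proof of Theorem \ref{main}.\qed

\end{document}
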